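\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{sub}[thm]{}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Hopf Algebras with a Monomial Block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider finite-dimensional Hopf algebras in characteristic $0$
of which a single block is assumed to be a non-simple monomial
algebra. We prove that the Chevalley property holds if and only if
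there is no simple projective module, and that the dual Chevalley
property holds if and only if the principal block, as a quotient
Hopf algebra, is dual to a generalized Taft algebra. In both cases
we classify the Hopf algebras by data over semisimple Hopf algebras.
\end{abstract}

\maketitle

\section*{Introduction}

Chen, Huang, Ye and Zhang [CHYZ] classified the non-semisimple Hopf
algebras in characteristic $0$ whose underlying coalgebra is
monomial. They correspond to group data $(G,g,\chi,\mu)$, and the
indecomposable coalgebra component containing $1$ is one of the Hopf
algebras $A(n,d,\mu,q)$. Liu and Li [LL] showed that these are all
the non-semisimple pointed Hopf algebras of finite corepresentation
type.

Later work replaces pointedness by the dual Chevalley property, that
is, by the requirement that the coradical be a Hopf subalgebra. This
is the setting of the rank one Hopf algebras of Krop and Radford
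[KR]. Under the same requirement, Yu, Li and Liu [YLL] proved that a
non-cosemisimple Hopf algebra has finite corepresentation type
exactly when the component containing $1$ is some $A(n,d,\mu,q)$.
Yu [Y] treated coquasi-Hopf algebras in the same way. The requirement
is not automatic. It fails for $A(n,d,\mu,q)^*$ if $\mu\ne0$ and
$n>d$, and Ng and Wang [NW] recently completed the classification in
dimension $24$ with a Hopf algebra for which it fails on both sides
of the duality.

The purpose of this paper is to obtain a classification from one
monomial component, with no hypothesis on the coradical. Let $H$ be
a finite-dimensional Hopf algebra having a non-simple monomial
component. Then the component containing $1$ is a Hopf subalgebra
$T=A(n,d,\mu,q)$, where we put $\mu=0$ if $n=d$. To a datum $\alpha$,
in which a semisimple Hopf algebra takes the place of the group, we
attach a Hopf algebra $A(\alpha)$. Our main result, Theorem
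\ref{main}, says:

\begin{itemize}
\item[(i)] \emph{$H$ has no simple component $\iff$ $H$ has the dual
Chevalley property $\iff$ $H\cong A(\alpha)$ for some $\alpha$;}
\item[(ii)] \emph{$\mu=0$ $\iff$ $H^*$ has the dual Chevalley property
$\iff$ $H\cong A(\alpha)^*$ for some $\alpha$.}
\end{itemize}

\noindent The datum is unique up to isomorphism. The classification
of [CHYZ] is the case of (i) in which every component is monomial.
What is new is that the two Chevalley properties are conclusions.
Once they are known, the presentation of $H$ follows along the lines
of [KR] and [CHYZ]. As an application we determine all Hopf algebras
whose trivial module has period at most $2$ (Corollary \ref{period}).

In Section 2 we prove that $H$ is always a separable extension of
$T$, so that $H$ has finite representation type. Section 3 treats
$\mathbb Z$-graded $H$: a twisted Drinfeld double turns out to be
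semisimple, and this determines the Hilbert series of $H$. In Section
4 we produce a grading, after a Drinfeld twist of $H$ or of $H^*$.
The classification follows in Section 5. The trace arguments are
relative versions of those of Larson and Radford [LR1], [LR2], and
the averaging is modelled on the proof of Ocneanu rigidity in [ENO].

One case is not classified here, namely that in which $\mu\neq0$ and
$H$ has a simple component. By the theorem, this is exactly the case
in which both Chevalley properties fail. Section 6 shows that it
occurs. We expect those examples to be the ones of [NW] up to
duality, and claim no novelty for them.

\section{Preliminaries}

The ground field $K$ has characteristic $0$ and contains all roots
of unity. Hopf algebras, modules and comodules are finite-dimensional,
and (co)modules are left ones, unless the context says otherwise. We
write $\Delta(h)=h_1\ot h_2$. The coradical of $H$ is $H_0$, and
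$l_h$, $r_h$ denote left and right multiplication by $h$.

\begin{sub}
A \emph{component} of $H$ is an indecomposable direct summand of the
coalgebra $H$, that is, the dual of a block of $H^*$. The
\emph{principal} component is the one containing $1$. A coalgebra is
\emph{monomial} if its dual is a path algebra modulo an admissible
ideal generated by paths. Since $H^*$ is self-injective, $H$ has a
simple component if and only if it has a simple injective comodule.
We say that $H$ has the \emph{Chevalley property} if $\rad H$ is a
Hopf ideal. This means that $H^*$ has the dual Chevalley property.

We use three standard theorems. A Hopf algebra is free over each Hopf
subalgebra [NZ]. The antipode has finite order [Rad]. Semisimplicity,
cosemisimplicity and $S^2=\id$ are equivalent [LR1], [LR2].
\end{sub}

\begin{sub}\label{T}
Let $d\ge2$ divide $n$, let $q$ be a primitive $d$-th root of unity,
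and let $\mu\in K$, with $\mu=0$ if $n=d$. The Hopf algebra
$A(n,d,\mu,q)$ is generated by a group-like $g$ and an element $x$ with
$$g^n=1,\quad xg=qgx,\quad x^d=\mu(1-g^d),\quad
\Delta(x)=x\ot1+g\ot x .$$
For $\mu=0$ it is called a generalized Taft algebra. Note that
$S^2(x)=qx$. The element $g$ is the only group-like admitting a
non-trivial $1,g$-primitive element, and $Kx$ is the $q$-eigenspace
of $S^2$ on the $1,g$-primitive elements. Hence $g$ and $Kx$ are
preserved by Hopf isomorphisms.

By [CHYZ, Lemma 2.3, Theorems 3.1 and 3.6], every Hopf algebra whose
coalgebra is indecomposable, monomial and non-simple is some
$A(n,d,\mu,q)$. Its dual algebra is $KZ_n/J^d$, the path algebra of
the oriented $n$-cycle modulo the paths of length $d$. By [CHYZ,
Theorem 4.3], each block of the algebra $A(n,d,\mu,q)$ is $KZ_d/J^d$
or $M_d(K)$. In particular this algebra has finite representation
type, and its trivial module satisfies $\Omega^2K\cong K$.
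\end{sub}

\begin{lem}\label{component}
Let $H$ have a non-simple monomial component. Then its principal
component $T$ is a Hopf subalgebra of the form $A(n,d,\mu,q)$. The
projection $\pi:H\to T$ along the other components is a $T$-bimodule
map which commutes with $S$, and
$$\Delta\pi=(\pi\ot\id)\Delta=(\id\ot\pi)\Delta=(\pi\ot\pi)\Delta .$$
\end{lem}

\begin{proof}
The monomial component contains a group-like $h$, and $l_{h^{-1}}$
maps it onto $T$. Thus $T$ is the principal component of the largest
pointed subcoalgebra of $H$, which is a Hopf subalgebra. The
principal component of a pointed Hopf algebra is a Hopf subalgebra
[M, Theorem 3.2], so \ref{T} applies.

Let $T'$ be the sum of the other components. If $V,V'$ are
$T$-comodules and $X$ is a $T'$-comodule, there is no non-zero map
from $V'$ to $V\ot X$ or to $X\ot V$, as one sees by moving a dual
of $V$ to the source. Hence $TT'+T'T\subseteq T'$. The rest holds
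because $T$ and $T'$ are subcoalgebras and $S$ permutes components.
\end{proof}

Until the end of Section 4, $H$, $T$, $\pi$, $g$, $x$ are as in Lemma
\ref{component}. Let $N$ be the span of $1,x,\dots,x^{d-1}$. It is an
injective $H$-comodule, since $T=\bigoplus_i g^iN$.

\begin{lem}\label{serial}
{\rm(i)} A simple comodule $X$ is either injective, or has the
injective hull $X\ot N$, which is uniserial. Thus $H^*$ is a Nakayama
algebra.

{\rm(ii)} Suppose that $H$ has no simple component. Then
multiplication $H_0\ot N\to H$ is bijective, and there are linear
maps $\tau,\partial:H_0\to H_0$ with
$$xc=\tau(c)x+\partial(c),\qquad c\in H_0 .$$
With $\chi=\eps\tau$ they satisfy
\begin{gather*}
\tau(c)=\chi(c_1)c_2,\qquad \chi(c_1)c_2g=gc_1\chi(c_2),\\
S^2\tau=\tau S^2,\quad S^2\partial=q\,\partial S^2,\quad
\tau r_g=q\,r_g\tau,\quad \partial r_g=r_g\partial .
\end{gather*}
\end{lem}

\begin{proof}
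(i) Put $V=K1+Kx$, so that $Kg\ot V\cong V\ot Kg$. The comodule
$X\ot N$ is injective and contains $X$. If $X\ot V$ is semisimple,
then so are $X\ot V^{\ot(d-1)}$ and its quotient $X\ot N$, and $X$ is
injective. Otherwise, filter $X\ot N$ by the powers of $x$. The
factors $X\ot Kg^j$ are simple, and two consecutive factors form the
non-split comodule $X\ot V\ot Kg^j$. So $X\ot N$ is uniserial.

(ii) By (i), both $H_0\ot N$ and $H$ are injective hulls of $H_0$,
and multiplication is a comodule map which is the identity on $H_0$.
So it is bijective, and $H_0\oplus H_0x$ is the second term of the
socle series of $H$. This term contains $VH_0$, which gives $\tau$
and $\partial$. Apply $\Delta$ to their defining equation, and
compare the terms in $H_0x\ot H_0$ and in $H_0\ot H_0x$. This gives
the first two identities. For the others apply $S^2$ and $r_g$.
\end{proof}

\begin{lem}\label{criterion}
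Let $A$ be any Hopf algebra, and $P$ the projective cover of its
trivial module.

{\rm(i)} If $\rad P/\rad^2P$ is one-dimensional, then $A^*$ has a
non-simple monomial component.

{\rm(ii)} If $\Omega^2K\cong K$, then {\rm(i)} applies, and the
principal component of $A^*$ has $n=d$, hence $\mu=0$.
\end{lem}

\begin{proof}
(i) Let $\psi$ be the top of $\rad P$. The projective cover of
$\psi^i$ is $\psi^i\ot P$, and its radical has top $\psi^{i+1}$. So
these modules are uniserial with powers of $\psi$ as composition
factors. The same holds for their duals, which are the injective
hulls of the $\psi^i$. The principal block is therefore an admissible
quotient of the path algebra of an oriented cycle, and is monomial.

(ii) The projective cover of $\rad P$ is now the injective hull $P^*$
of $K$, whose top is one-dimensional [EGNO, Section 6.4]. By (i) and
Lemma \ref{component}, the principal block is $KZ_n/J^d$ with $d\mid n$.
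Over this algebra $\Omega^2K\cong K$ means $n\mid d$.
\end{proof}

\begin{sub}\label{field}
The Chevalley properties, the existence of a simple component and the
dimension of $\rad P/\rad^2P$ do not change under field extension.
Moreover $H$, $g$, $x$, $\pi$ are defined over a finitely generated
field, which embeds in $\C$. Accordingly we take $K=\C$ in Sections
2--4. Theorem \ref{chev} and Lemma \ref{vanish} then hold over $K$
as well.
\end{sub}

\section{Separability over the principal component}

In this section we show that one can average from $T$ to $H$. Put
$T^+=T\cap\ker\eps$ and $Q=H/HT^+$. For a linear form $f$ on a
coalgebra put $W_f(v)=f(v_1)v_2$, so that $W_fW_{f'}=W_{f'f}$.

\begin{thm}\label{sep}
We have $\Tr(S^2|Q)>0$. Let $\gamma$ be its inverse. There is
$\Lambda\in H$ whose image $\bar\Lambda\in Q$ is $H$-invariant and
satisfies
\begin{equation}\label{Lam}
f(\bar\Lambda)=\gamma\Tr(W_fS^2|Q),\qquad f\in Q^*,
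\end{equation}
and such that the element
$e=e'\ot e'':=\Lambda_1\ot S(\Lambda_2)$ of $H\ot_TH$ satisfies, for
all $h\in H$,
\begin{gather}
e'e''=1,\qquad he=eh,\label{central}\\
e'_1e''_1\ot(e'_2\ot e''_2)=1\ot e,\qquad
(e'_1\ot e''_1)\ot e'_2e''_2=e\ot1,\label{coinv}\\
\pi\big(hS^{-1}(\Lambda_2)\big)\Lambda_1=\gamma h.\label{dual}
\end{gather}
In particular every $H$-module $M$ is a summand of $H\ot_TM$. Hence
$H$ has finite representation type, and $M$ is projective if it is
projective over $T$.
\end{thm}

Two lemmas are needed. Both will be used again in Section 3.

\begin{lem}\label{positive}
Let $I=T^+$, or let $\mu=0$ and $I=Tx$. Then the coalgebra $H/HI$ is
cosemisimple. If $\varphi$ is a Hopf automorphism of $H$ whose
eigenvalues have modulus $1$, then $\Tr(\varphi|H/HI)\geq1$.
\end{lem}

\begin{proof}
The dual of $H/HI$ is the subalgebra $B=(HI)^\perp$ of $H^*$, and
$\Delta(B)\subseteq H^*\ot B$. Let $p(h)$ be the coefficient of $1$
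in the image of $\pi(h)$ in the group algebra $T/I$. Then $p(1)=1$,
and $pb=b(1)p$ for $b\in B$. As $p$ vanishes on $HI+IH$, the element
$S(p_1)\ot p_2$ lies in $B\ot B$. For $b\in B$ we have
$$S(p_1)\ot p_2b=b_1S(p_1b_2)\ot p_2b_3=bS(p_1)\ot p_2 .$$
So it is a separability idempotent, and $B$ is semisimple.

The automorphism $\varphi$ preserves $I$ and permutes the simple
factors of $B$. On a stable factor it is conjugation by a matrix $u$,
whose eigenvalues may be taken of modulus $1$. That factor contributes
$\Tr(u)\Tr(u^{-1})=|\Tr(u)|^2$ to the trace. The factor belonging to
the group-like $\bar1$ contributes $1$.
\end{proof}

\begin{lem}\label{trace}
Let $M$ be $H$ or $Q$, and let $\varphi$ be a Hopf automorphism of
$H$. Define $u\in M$ by $f(u)=\Tr(W_f\varphi|M)$ for $f\in M^*$. If
$c\in H$ satisfies $c_1\varphi(S^{-1}c_2)=\eps(c)1$, then
$cu=\eps(c)u$.
\end{lem}

\begin{proof}
For $v\in M$ we have $f(cv_1)v_2=S^{-1}(c_2)W_f(c_1v)$. Hence
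$$f(cu)=\Tr(l_{S^{-1}c_2}W_f\,l_{c_1}\varphi)
=\Tr(W_f\,l_{c_1\varphi(S^{-1}c_2)}\varphi)=\eps(c)f(u).\qedhere$$
\end{proof}

\begin{sub}{\bf Proof of Theorem \ref{sep}.}
The trace is positive by Lemma \ref{positive}. Apply Lemma
\ref{trace} to $M=Q$ and $\varphi=S^2$. Its hypothesis holds for every
$c$, so $u$ is $H$-invariant. Let $\Lambda'\in H$ lift $\gamma u$, and
put $\Lambda=S(\Lambda')\Lambda'$. Then $\bar\Lambda=\gamma u$,
$\eps(\Lambda)=1$, and
$$h\Lambda\equiv\eps(h)\Lambda \pmod{HT^+},\qquad
\Lambda h\equiv\eps(h)\Lambda\pmod{T^+H}.$$
Since $W_{\eps\pi}$ projects $Q$ onto $\C\bar1$, we also have
$\eps\pi(\Lambda)=\gamma$.

The map $H\to H\ot_TH$, $h\mapsto h_1\ot S(h_2)$, kills $HT^+$.
Therefore
$$he=(h_1\Lambda)_1\ot S((h_1\Lambda)_2)h_2=eh,$$
which proves \eqref{central}. In the same way
$h\mapsto S^{-1}(h_2)\ot h_1$ kills $T^+H$, so
$S^{-1}(\Lambda_2)\ot\Lambda_1$ commutes with $H$. By Lemma
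\ref{component}, each of $e'\pi(e'')$, $\pi(e')e''$ and
$\pi(S^{-1}\Lambda_2)\Lambda_1$ equals $\eps\pi(\Lambda)=\gamma$.
This gives \eqref{dual}, and also
\begin{equation}\label{frob}
e'\pi(e''h)=\gamma h=\pi(he')e'' .
\end{equation}

The second identity in \eqref{coinv} is the antipode axiom. For the
first, apply $\Delta$ to \eqref{frob}:
$$e'_1e''_1h_1\ot e'_2\pi(e''_2h_2)=\gamma\,h_1\ot h_2 .$$
Cancelling $h_1$ by means of $S^{-1}$, we get
$e'_1e''_1\ot e'_2\pi(e''_2h)=1\ot e'\pi(e''h)$. It remains to note
that $a\ot b\mapsto a\pi(b\,\cdot)$ is injective on $H\ot_TH$,
because $\gamma\,a\ot b=a\pi(be')\ot e''$ by \eqref{frob}.

Finally, $m\mapsto e'\ot e''m$ splits $H\ot_TM\to M$. \qed
\end{sub}

\section{The graded case}

Here we determine $H$ when it carries a grading. Negative degrees
are allowed, and nothing is assumed about the part of degree $0$.

\begin{thm}\label{graded}
Let $\mu=0$, and let $H$ be a $\mathbb Z$-graded Hopf algebra with
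$\deg g=0$ and $\deg x=\ell>0$. Then the part $L$ of degree $0$ is a
semisimple Hopf subalgebra, and $H=\bigoplus_{j<d}Lx^j$.
\end{thm}

Fix $t\in\C^\times$, and let $\varphi=\varphi_t$ be the Hopf
automorphism which is multiplication by $t^j$ in degree $j$. Consider
the spaces $Y$ which are $H$-modules and $H$-comodules, with coaction
$\rho(y)=y_{-1}\ot y_0$, such that
\begin{equation}\label{YD}
\rho(hy)=h_1y_{-1}\varphi(S^{-1}h_3)\ot h_2y_0 .
\end{equation}
Comodules are modules over $C=(H^*)^{op}$, and the spaces $Y$ are the
modules over the graded algebra $D=H\ot C$ with commutation rule
$$fh=h_2\,f\big(h_1\,\cdot\,\varphi(S^{-1}h_3)\big),
\qquad f\in C,\ h\in H.$$
They are generalized Yetter--Drinfeld modules over $H^{cop}$ in the
sense of Panaite and Staic. By [PS, Section 3] they form one component
of a rigid monoidal category, which is a direct sum of module
categories. In such a category projective objects are injective
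[EGNO, Proposition 6.1.3]. So $D$ is self-injective.

\begin{lem}\label{double}
If $t$ is not a root of unity, then $D$ is semisimple.
\end{lem}

\begin{proof}
\emph{Step 1. For graded $D$-modules $Y,Y'$, the spaces
$\Ext^i_D(Y,Y')$ are concentrated in a finite set of degrees which
does not depend on $i$.}

We use the analogue of the Drinfeld element,
$\theta(y)=\varphi^{-1}(y_{-1})y_0$. By \eqref{YD},
$$\theta(hy)=\varphi^{-1}(h)\theta(y),\qquad
\rho\theta=(\varphi^{-1}\ot\theta)\rho,\qquad
\theta(S(y_{-1})y_0)=y .$$
So $\theta$ is bijective, and $\theta a=t^{-\deg a}a\theta$ for
homogeneous $a\in D$. As $t$ has infinite order, there is a function
$\nu:\C^\times\to\mathbb Z$ with $\nu(t^{-1}\lambda)=\nu(\lambda)+1$.
Place the generalized $\lambda$-eigenspace of $\theta$ in degree
$\nu(\lambda)$. This gives every $D$-module a grading, which we call
natural, and every homomorphism preserves it. Hence $\Ext^i_D$ between
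naturally graded modules is concentrated in degree $0$. Any other
grading of a module is preserved by $\theta$. The difference of the
two degrees then splits the module into finitely many shifts of
naturally graded modules. This proves Step 1. From now on all
$D$-modules are graded.

\emph{Step 2. Every $D$-module $Y$ is projective over $C$.}

The trivial comodule has the graded injective resolution
$$N\to gN\to g^dN\to g^{d+1}N\to g^{2d}N\to\cdots,$$
where the socle of the term $g^kN$ is placed in degree $k\ell$. The
$i$-th term lies in degrees $\ge i\ell$. Tensoring with $Y$ gives an
injective resolution of the comodule $Y$. So, for $X=C/\rad C$, the
degrees occurring in $\Ext^i_C(X,Y)$ tend to $+\infty$ with $i$. But
$\Ext^i_C(X,Y)=\Ext^i_D(D\ot_CX,Y)$, so this space vanishes for large
$i$ by Step 1. Since $C$ is self-injective, $Y$ is projective over $C$.

\emph{Step 3. Let $E=TC\subseteq D$. Then $D\ot_EY$ is projective.}

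The subalgebra $F=\C\langle g\rangle C$ is a crossed product of $C$
by $\langle g\rangle$. By Step 2 and Maschke's theorem, $Y$ is
projective over $F$. The commutation rule gives $F+Fx=F+xF$, and hence
$$E=\bigoplus_{j<d}x^jF=\bigoplus_{j<d}Fx^j .$$
So $E/F$ is free over $F$ on both sides, and the normalized bar
resolution
$$E\ot_F(E/F)^{\ot_F\, i}\ot_FY,\qquad i\ge0,$$
is a projective resolution of $Y$ over $E$. Its $i$-th term is
generated by the elements $1\ot x^{j_1}\ot\cdots\ot x^{j_i}\ot y$ with
all $j_k\geq1$. So the degrees occurring in $\Ext^i_E(Y,Y')$ tend to
$-\infty$ with $i$. As $D=H\ot_TE$ is free over $E$, this space equals
$\Ext^i_D(D\ot_EY,Y')$, and vanishes for large $i$ by Step 1. Taking
$Y'=D/\rad D$, we see that $D\ot_EY$ has finite projective dimension.
It is projective because $D$ is self-injective.

\emph{Step 4.} We have $D\ot_EY=H\ot_TY$. The section
$y\mapsto e'\ot e''y$ of $H\ot_TY\to Y$ is $H$-linear by
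\eqref{central}. It is colinear, because by \eqref{coinv}
$$e'_1e''_1\,y_{-1}\,\varphi S^{-1}(e'_3e''_3)\ot e'_2\ot e''_2y_0
=y_{-1}\ot e'\ot e''y_0 .$$
So every $D$-module is projective.
\end{proof}

\begin{sub}{\bf Proof of Theorem \ref{graded}.}
Suppose first that $t$ is not a root of unity. Regard $H$ as a
$D$-module, by left multiplication and
$\rho(h)=h_1\varphi(S^{-1}h_3)\ot h_2$. Its endomorphisms are the right
multiplications by the elements of
$Z=\{c\in H\mid\rho(c)=1\ot c\}$. By Lemma \ref{double}, $Z$ is a
semisimple subalgebra of $H$.

Define $u\in H$ by $f(u)=\Tr(W_f\varphi|H)$. Since
$W_{f'}\varphi=\varphi W_{f'\circ\varphi}$, we have
$\Tr(W_fW_{f'}\varphi)=\Tr(W_{f'\circ\varphi}W_f\varphi)$, that is,
$u_1\ot u_2=\varphi(u_2)\ot u_1$. Hence
$$\rho(u)=\varphi(u_3S^{-1}u_2)\ot u_1=1\ot u,$$
and $u\in Z$. Also $u\ne0$, because
$\eps\pi(u)=\Tr(\varphi|T)=n\sum_{j<d}t^{j\ell}$. Each $c\in Z$
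satisfies the hypothesis of Lemma \ref{trace}, so $cu=\eps(c)u$. Thus
$\C u$ is a non-zero left ideal of the semisimple algebra $Z$, and
$u^2=\eps(u)u$ is not zero. This proves
$$\Tr(\varphi_t|H)=\eps(u)\neq0 .$$

Now consider the Laurent polynomial $U(t)=\Tr(\varphi_t|H/Hx)$. Since
$H$ is free over $N=\C[x]/(x^d)$, we have
$\Tr(\varphi_t|H)=U(t)\sum_{j<d}t^{j\ell}$. So every zero of $U$ in
$\C^\times$ is a root of unity. But $U(t)\geq1$ for $|t|=1$, by Lemma
\ref{positive}. Therefore $U$ has no zero in $\C^\times$, and is a
monomial. As $\bar 1$ has degree $0$, the whole of $H/Hx$ has degree
$0$. It follows that $H=\bigoplus_{j<d}Lx^j$. The coalgebra
$L\cong H/Hx$ is cosemisimple by Lemma \ref{positive}, so the Hopf
algebra $L$ is semisimple. \qed
\end{sub}

\section{The Chevalley properties}

We now dispense with the grading.

\begin{thm}\label{chev}
{\rm(i)} If $\mu=0$, then $H$ has the Chevalley property, and $H^*$
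has a non-simple monomial component.

{\rm(ii)} If $\mu\ne0$ and $H$ has no simple component, then $H$ has
the dual Chevalley property.
\end{thm}

For (i) we use the cobar complex $H^{\ot\bullet}$, with
\begin{align*}
b(a)&=1\ot a-\Delta(a)+a\ot1,\\
b(R)&=1\ot R-(\Delta\ot\id)R+(\id\ot\Delta)R-R\ot1 .
\end{align*}
It computes the self-extensions of the trivial comodule. As $T$ is
the principal component, the inclusion $T^{\ot\bullet}\to
H^{\ot\bullet}$ and its left inverse $\pi^{\ot\bullet}$ are
quasi-isomorphisms. Since $T^*=\C Z_n/J^d$, the second cohomology is
$0$ if $n>d$, and is one-dimensional if $n=d$.

For a linear map $\delta$ write $\delta^{(2)}=\delta\ot\id+\id\ot\delta$.
As in Davydov [D], a \emph{twisted derivation} is a pair $(\delta,R)$,
where $\delta$ is a derivation of $H$ and $R\in H\ot H$, such that
\begin{equation}\label{tw}
\Delta\delta(a)-\delta^{(2)}\Delta(a)=[R,\Delta(a)],\qquad b(R)=0 .
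\end{equation}
For $c\in H$, the pair $(\delta+[c,\cdot\,],\,R-b(c))$ is again a
twisted derivation.

Let $\mu=0$, and put $\omega(\delta)=\Tr(S^{-2}\pi\delta|T)$. Using the
basis $g^ix^j$ one sees that
\begin{equation}\label{zero}
\Tr(S^{-2}l_a|T)=\Tr(S^{-2}r_a|T)=0,\qquad a\in T .
\end{equation}
So $\omega$ vanishes on the inner derivations of $H$.

\begin{lem}\label{transfer}
If $\mu=0$, then $H$ has a twisted derivation with
$\omega(\delta)\neq0$.
\end{lem}

\begin{proof}
The map $\delta_T(g^ix^j)=jg^ix^j$ is a derivation and a coderivation
of $T$. Choose a complement $U$ of $Hx$ in $H$ which is stable under
$S^2$ and $r_g$. Then $H=\bigoplus_{j<d}Ux^j$. Let $\nabla$ be
multiplication by $j$ on $Ux^j$, so that
$\nabla(hv)=\nabla(h)v+h\delta_T(v)$ for $v\in T$. For $a\in H$ the map
$h\mapsto\nabla(ah)-a\nabla(h)$ is right $T$-linear, and we may put
$$\delta(a)=\big(\nabla(ae')-a\nabla(e')\big)e'' .$$
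This is a derivation, by \eqref{central}.

The map $\Gamma=\Delta\nabla-\nabla^{(2)}\Delta$ satisfies
$\Gamma(hv)=\Gamma(h)\Delta(v)$ for $v\in T$. Put
$R=\Gamma(e')\Delta(e'')$. The expression
$$\big(\Gamma(ae')-\Delta(a)\Gamma(e')\big)\Delta(e'')$$
equals $[R,\Delta(a)]$ by \eqref{central}, and equals
$\Delta\delta(a)-\delta^{(2)}\Delta(a)$ by \eqref{coinv}. Next,
coassociativity gives
$$(\Gamma\ot\id)\Delta+(\Delta\ot\id)\Gamma
=(\id\ot\Gamma)\Delta+(\id\ot\Delta)\Gamma .$$
Evaluate this at $e'$ and multiply on the right by
$e''_1\ot e''_2\ot e''_3$. By \eqref{coinv} the result is $b(R)=0$.

To compute $\omega(\delta)$, write
$\delta(a)=\nabla(a\Lambda_1)S(\Lambda_2)-ac$ with
$c=\nabla(\Lambda_1)S(\Lambda_2)$. The second term contributes $0$, by
\eqref{zero}. The first gives a sum of composites $T\to H\to T$, of
$a\mapsto\nabla(a\Lambda_1)$ followed by
$h\mapsto S^{-2}\pi(hS\Lambda_2)$. Composing in the other order, and
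using \eqref{dual}, we get
$$h\longmapsto\nabla\big(\pi(S^{-2}(h)S^{-1}\Lambda_2)\Lambda_1\big)
=\gamma\nabla S^{-2}(h).$$
Hence
$$\omega(\delta)=\gamma\,\Tr(S^{-2}|H/Hx)\sum_{j<d}jq^{-j}.$$
The trace is positive by Lemma \ref{positive}, and the sum is
$d/(q^{-1}-1)$.
\end{proof}

For a Drinfeld twist $J$, let $H^J$ be the algebra $H$ with
comultiplication $J\Delta(\cdot)J^{-1}$. If $J$ lies in $T\ot T$ and
commutes with $\Delta(T)$, then $T$, with its original structure, is
also the principal component of $H^J$.

\begin{lem}\label{twist}
If $\mu=0$, there is such a twist $J$ for which $H^J$ has a grading
as in Theorem \ref{graded}.
\end{lem}

\begin{proof}
Take $(\delta,R)$ from Lemma \ref{transfer}. Suppose first that $R$
is a coboundary, as is always the case for $n>d$. We may then assume
$R=0$. So $\delta$ is a derivation and a coderivation, and generates
a one-parameter group of Hopf automorphisms. This group is non-trivial
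on $T$, as $\omega(\delta)\ne0$. By \ref{T}, the identity component of
the algebraic group $\operatorname{Aut}(H)$ fixes $g$ and acts on $\C x$
by a non-trivial character. The character is non-trivial on a maximal
torus, so some cocharacter gives $x$ a positive degree. Thus $J=1$
will do.

Now let $n=d$. For variables with $\mathsf a\mathsf b=v\mathsf b\mathsf a$,
and with $(i)!_v$ the Gaussian factorial, put
$$P(\mathsf a,\mathsf b)
=\frac{(\mathsf a+\mathsf b)^d-\mathsf a^d-\mathsf b^d}{(d)!_v}
=\sum_{0<i<d}\frac{\mathsf b^{d-i}\mathsf a^i}{(i)!_v\,(d-i)!_v}.$$
If also $\mathsf a\mathsf c=v\mathsf c\mathsf a$ and
$\mathsf b\mathsf c=v\mathsf c\mathsf b$, the first expression gives
\begin{gather*}
P(\mathsf a,\mathsf b)+P(\mathsf a+\mathsf b,\mathsf c)
=P(\mathsf b,\mathsf c)+P(\mathsf a,\mathsf b+\mathsf c),\\
[\mathsf a+\mathsf b,P(\mathsf a,\mathsf b)]
=\frac{v-1}{(d-1)!_v}\,(\mathsf b\mathsf a^d-\mathsf b^d\mathsf a).
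\end{gather*}
The second expression allows us to set $v=q$. As $g^d=1$ and $x^d=0$,
the element $R_0=P(x\ot1,g\ot x)$ is a cocycle and commutes with
$\Delta(T)$. It is non-zero and has degree $d$ in $x$, a degree which
does not occur in $T$. So it spans the second cohomology. For
$\lambda\in\C$, the element $J=\exp(\lambda R_0)$ commutes with
$\Delta(T)$. It is a twist, because $R_0\ot1$ commutes with
$(\Delta\ot\id)R_0$, and $1\ot R_0$ with $(\id\ot\Delta)R_0$. (These
are the familiar twists of the Taft algebra, cf.\ [EO].)

We may assume $R=\kappa R_0$ with $\kappa\in\C$. Restrict \eqref{tw} to
$T$ and apply $\pi\ot\pi$. This shows that $\pi\delta|_T$ is a
derivation and a coderivation of $T$. By \ref{T} it equals
$\beta\delta_T$ for a scalar $\beta$, and $\beta\ne0$ since
$\omega(\delta)\ne0$. Put
$$R^J=JRJ^{-1}-\delta^{(2)}(J)J^{-1}.$$
Then $(\delta,R^J)$ is a twisted derivation of $H^J$. Indeed, over
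$\C[\hbar]/(\hbar^2)$ the conditions \eqref{tw} say that $1-\hbar R$
satisfies the twist equation, and that $\phi=\id+\hbar\delta$ carries
$\Delta$ to its twist by $1-\hbar R$. So $\phi$ carries the
comultiplication of $H^J$ to its twist by
$(\phi\ot\phi)(J)(1-\hbar R)J^{-1}=1-\hbar R^J$. Now
$$(\pi\ot\pi)R^J=(\kappa-d\beta\lambda)R_0 .$$
For $\lambda=\kappa/(d\beta)$ the cocycle $R^J$ is a coboundary, and
the first paragraph applies to $H^J$.
\end{proof}

\begin{sub}{\bf Proof of Theorem \ref{chev}(i).}
By Lemma \ref{twist} and Theorem \ref{graded}, we have
$H^J=\bigoplus_{j<d}Lx^j$ with $L$ semisimple. So $Hx$ is the part of
positive degree. It is the radical, and it is a Hopf ideal of $H^J$.
Conjugation by $J$ preserves $Hx\ot H+H\ot Hx$, so $Hx$ is a Hopf
ideal of $H$ as well. Comparing dimensions gives $Lx^j=x^jL$. Hence the
projective cover $H\ot_L\C$ of the trivial module has the basis
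$x^j\ot1$, and Lemma \ref{criterion}(i) applies. \qed
\end{sub}

For (ii) we shall prove that $\Omega^2\C\cong\C$, so that (i) can be
applied to $H^*$. This needs one more trace computation.

\begin{lem}\label{vanish}
Let $k\ne1$ be a group-like and $f\in H_0^*$. Then
$$\Tr(W_fS^2r_k|H_0)=0=\Tr(S^2l_k|H_0).$$
\end{lem}

\begin{proof}
The maps $S^2r_k$ and $S^2l_k$ are coalgebra automorphisms, and only
the simple subcoalgebras which they preserve contribute. Let
$\mathbf c=(c_{ij})$ be a matrix basis of one preserved by $S^2r_k$.
There is a scalar matrix $u$ with $S^2(\mathbf c)k=u^{-1}\mathbf cu$,
and the contribution is $\Tr(u^{-1}f(\mathbf c))\Tr(u)$. Multiply
$$\textstyle\sum_iu_{ai}S^2(c_{ij})k=\sum_ic_{ai}u_{ij}$$
on the left by $S(c_{ja})$, and sum over $a$ and $j$. We get
$\Tr(u)k=\Tr(u)1$, so $\Tr(u)=0$.

If instead $kS^2(\mathbf c)=u\mathbf cu^{-1}$, the contribution is
$\Tr(u)\Tr(u^{-1})$. Multiply
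$\sum_jkS^2(c_{ij})u_{ja}=\sum_ju_{ij}c_{ja}$ on the right by
$S(c_{ai})$, and sum over $a$ and $i$. Again $\Tr(u)=0$.
\end{proof}

\begin{sub}{\bf Proof of Theorem \ref{chev}(ii).}
We use Lemma \ref{serial}(ii), and put $z=g^d\ne1$. Let $\hat T$ be the
infinite-dimensional algebra generated by $g,X$ with $g^n=1$ and
$Xg=qgX$. The element $y=X^d-\mu(1-z)$ is central, and
$\hat T/(y)=T$. The right $\hat T$-module
$$\hat H=H_0\ot_{\C\langle g\rangle}\hat T=\bigoplus_{j\ge0}H_0X^j$$
is projective, $y$ acts injectively on it, and $\hat H/\hat Hy=H$. So
there is a square-zero extension of algebras
$$0\to\End_T(H)\xrightarrow{\ y\ }\End_{\hat T}(\hat H/\hat Hy^2)
\to\End_T(H)\to0 .$$
Pull it back along $h\mapsto l_h$, and push it out along
$F\mapsto\eps F(\Lambda)$. The latter is an $H$-bimodule map
$\End_T(H)\to\C$, because $\bar\Lambda$ is invariant. We obtain an
extension $0\to\C\to\tilde H\to H\to0$, and so a class
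$\zeta\in\Ext^2_H(\C,\C)$. We claim that $\zeta|_T\ne0$.

Define $\hat T$-endomorphisms of $\hat H$ by
$$G(c)=gc,\qquad \Xi(c)=\tau(c)X+\partial(c),\qquad c\in H_0 .$$
They lift $l_g$ and $l_x$. We have $G^n=1$ and $\Xi G=qG\Xi$, since
$H_0+H_0X$ embeds in $H$. The element
$(\Xi^d-\mu(1-G^d))(c)$ lies in $\hat Hy$, has degree at most $d$ in
$X$, and its coefficient of $X^d$ is $\tau^d(c)$. Thus
\begin{equation}\label{lift}
\big(\Xi^d-\mu(1-G^d)\big)(c)=\tau^d(c)\,y .
\end{equation}
So $G$ and $\Xi$ define an algebra map $\hat T\to\tilde H$, which
sends $y$ to the scalar $s=\eps\bar\tau(\bar\Lambda)$. Here $\bar\tau$
is the map induced by $\tau^d=W_{\chi^d}$ on $Q=H_0/H_0(1-g)$. Since
$\bar\tau=W_{\eps\bar\tau}$, formula \eqref{Lam} and Lemma
\ref{vanish} give
$$s=\gamma\Tr(\bar\tau S^2|Q)
=\frac\gamma n\sum_{i<n}\Tr(\tau^dS^2r_{g^i}|H_0)
=\frac\gamma n\Tr(\tau^dS^2|H_0).$$
In the same way $1=\frac\gamma n\Tr(S^2|H_0)$. The constant terms in
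\eqref{lift} give
$$\partial^d-\mu(1-l_z)=-\mu\tau^d(1-r_z).$$
Multiply by $S^2$ and take traces. We have $\Tr(\partial^dS^2)=0$,
since it equals $\Tr(\partial^{d-1}S^2\partial)=q\Tr(\partial^dS^2)$.
The terms with $z$ vanish by Lemma \ref{vanish}. As $\mu\ne0$, we get
$\Tr(S^2|H_0)=\Tr(\tau^dS^2|H_0)$, and hence $s=1$.

If $\zeta|_T$ were zero, the difference between our map
$\hat T\to\tilde H$ and a splitting over $T$ would be an
$\eps$-derivation $\hat T\to\C$ with value $1$ at $y$. But every
$\eps$-derivation vanishes on $g$, because $g^n=1$, and on $X$,
because $q\ne1$. This proves the claim.

Represent $\zeta$ by a map $\Omega^2\C\to\C$. By \ref{T}, the
restriction of $\Omega^2\C$ to $T$ is the sum of $\C$ and a projective
module. By the claim, the map is non-zero on the summand $\C$. So its
kernel is projective over $T$, and then over $H$ by Theorem \ref{sep}.
As $\Omega^2\C$ has no projective summand, $\Omega^2\C\cong\C$. By
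Lemma \ref{criterion}(ii) and part (i), $H^*$ has the Chevalley
property. \qed
\end{sub}

\section{The classification}

We return to the field $K$, and turn Theorem \ref{chev} into a
classification. The data below extend the group data of [CHYZ]. The
algebras attached to them have the shape found in [KR].

\begin{defn}
A \emph{semisimple datum} $\alpha=(L,g,\chi,\mu)$ consists of

(i) a semisimple Hopf algebra $L$ and a group-like $g\in L$;

(ii) an algebra map $\chi:L\to K$ with $\chi(g)\neq1$ and
$\chi(c_1)c_2g=gc_1\chi(c_2)$ for all $c\in L$;

(iii) a scalar $\mu$, which is $0$ unless $g^d\ne1$ and $\chi^d=\eps$.
Here $d$ is the order of $\chi(g)$.

Two data are \emph{isomorphic} if there are a Hopf isomorphism
$f:L\to L'$ and $\lambda\in K^\times$ with $f(g)=g'$, $\chi=\chi'f$
and $\mu=\lambda^d\mu'$.
\end{defn}

Let $A(\alpha)$ be the algebra generated by $L$ and $x$, with relations
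$$xc=\chi(c_1)c_2\,x\quad(c\in L),\qquad x^d=\mu(1-g^d).$$

\begin{lem}\label{A}
With $\Delta(x)=x\ot1+g\ot x$, the algebra $A(\alpha)$ is a Hopf algebra
of dimension $d\dim L$. Its coradical is $L$, and its principal
component is $A(o(g),d,\mu,\chi(g))$. Moreover
$A(\alpha)\cong A(\alpha')$ if and only if $\alpha\cong\alpha'$.
\end{lem}

\begin{proof}
Put $\tau(c)=\chi(c_1)c_2$. The identity in (ii) says that $\Delta$
extends to the Ore extension $L[x;\tau]$. This becomes a Hopf algebra
with $S(x)=-g^{-1}x$. The element $y=x^d-\mu(1-g^d)$ is
$1,g^d$-primitive, and is normal if $\mu=0$. If $\mu\ne0$, then
$\tau^d=\id$. Also, by (ii), conjugation by $g$ is
$c\mapsto\chi(c_1)c_2\chi^{-1}(c_3)$, so $g^d$ is central, and $y$ is
central too. In both cases $A(\alpha)=\bigoplus_{j<d}Lx^j$ is a
quotient Hopf algebra.

The powers of $x$ give a coalgebra filtration, so the coradical is
$L$. If $L=K\langle g\rangle\oplus L'$ as coalgebras, then
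$A(\alpha)$ is the direct sum of the subcoalgebras
$\bigoplus_jK\langle g\rangle x^j$ and $\bigoplus_jL'x^j$. The first is
therefore the principal component. An isomorphism
$A(\alpha)\to A(\alpha')$ preserves the coradical, and by \ref{T} sends
$g$ to $g'$ and $x$ to some $\lambda x'$. The relations then give
$\alpha\cong\alpha'$. The converse is clear.
\end{proof}

\begin{thm}\label{main}
Let $H$ be a Hopf algebra with a non-simple monomial component, and
let $A(n,d,\mu,q)$ be its principal component.

{\rm(i)} The following are equivalent: {\rm(a)} $H$ has no simple
component; {\rm(b)} $H$ has the dual Chevalley property; {\rm(c)}
$H\cong A(\alpha)$ for a semisimple datum $\alpha$.

{\rm(ii)} The following are equivalent: {\rm(a)} $\mu=0$; {\rm(b)} $H$
has the Chevalley property; {\rm(c)} $H\cong A(\alpha)^*$ for a
semisimple datum $\alpha$.

Thus $\alpha\mapsto A(\alpha)$ is a bijection from the isoclasses of
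semisimple data to the isoclasses of Hopf algebras with a monomial
component and no simple component. Likewise $\alpha\mapsto A(\alpha)^*$
is a bijection onto the isoclasses of Hopf algebras whose principal
component is a generalized Taft algebra.
\end{thm}

\begin{proof}
In (i), (c) implies (b) by Lemma \ref{A}. Assume (b), and put $L=H_0$.
If $X$ were a simple injective comodule, then $X\ot X^*$ would be
semisimple and injective. The trivial comodule would then be injective,
which it is not. So (a) holds, and Lemma \ref{serial}(ii) applies. As
$S^2=\id$ on $L$, the relation $S^2\partial=q\partial S^2$ gives
$\partial=0$. Hence $\tau$ and $\chi$ are algebra maps, and
$\chi(g)=q$. If $\mu\ne0$, the relation $x^dc=\tau^d(c)x^d$ reads
$1-l_z=\tau^d(1-r_z)$, with $z=g^d\neq1$. By Lemma \ref{vanish},
$\Tr(\tau^d)=\dim L$. Since $\tau$ has finite order, $\tau^d=\id$, that
is, $\chi^d=\eps$. So $\alpha=(L,g,\chi,\mu)$ is a semisimple datum,
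and $H\cong A(\alpha)$ by comparing dimensions. This proves (c).

In (ii), assume (a). By Theorem \ref{chev}(i), the previous paragraph
applies to $H^*$, which gives (c). By Lemma \ref{A}, (c) implies (b).
Assume (b). Then $S^2=\id$ on $H/\rad H$, so $x\in\rad H$. Hence
$\mu(1-g^d)=x^d$ is nilpotent, and $\mu=0$.

It remains to show that (a) implies (b) in (i). For $\mu\ne0$ this is
Theorem \ref{chev}(ii). Let $\mu=0$. By (ii), $H^*\cong A(\alpha')$ for
some $\alpha'=(L',g',\chi',\mu')$. Let $d'$ be the order of $\chi'(g')$.
If $\mu'\ne0$, then $g'^{d'}$ is central and different from $1$, so
$1-g'^{d'}$ is invertible on a non-zero direct factor of $A(\alpha')$.
There $x$ is invertible, and the factor is a crossed product of a
factor of $L'$ by $\mathbb Z/d'$. It is semisimple by Maschke's
theorem, contrary to (a). So $\mu'=0$, and $H^*$ has the Chevalley
property by (ii).

The bijections now follow from Lemma \ref{A}, once we know that every
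$A(\alpha)^*$ has a non-simple monomial component. The projective cover
$A(\alpha)\ot_LK$ of the trivial module has the basis $x^j\ot1$, and
is uniserial with factors $\chi^{-j}$, $0\le j<d$. So Lemma
\ref{criterion}(i) applies.
\end{proof}

For $L$ a group algebra, the first bijection is [CHYZ, Theorem 5.9].
In the next statement no block is assumed to be monomial.

\begin{cor}\label{period}
Let $H$ be any Hopf algebra.

{\rm(i)} The trivial module satisfies $\Omega^2K\cong K$ if and only
if $H\cong A(\alpha)$ for a datum with $\chi^d=\eps$.

{\rm(ii)} We have $(\rad H)^2=0$ and no simple $H$-module is
projective, if and only if $H\cong A(\alpha)^*$ for a datum with
$\chi(g)=-1$.
\end{cor}

\begin{proof}
(i) If $\Omega^2K\cong K$, then $H\cong A(\alpha)$, by Lemma
\ref{criterion}(ii) and Theorem \ref{main}(ii) for $H^*$. Over
$A(\alpha)$ we have $\Omega^2K\cong\chi^{-d}$, by the description of
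the projective cover just given.

(ii) Under these conditions $\rad P$ is the socle of $P$, which is
one-dimensional [EGNO, Section 6.4]. Apply Lemma \ref{criterion}(i),
and then Theorem \ref{main}(i) to $H^*$. By Lemma \ref{serial}, every
block of $A(\alpha)^*$ has Loewy length $d$.
\end{proof}

\begin{rem}
If $K$ is algebraically closed, ``monomial'' may be replaced in Theorem
\ref{main} by ``pointed and of finite corepresentation type''. Indeed,
the proof of Lemma \ref{component} shows that the principal component
is then a pointed Hopf algebra of finite corepresentation type, and
such a Hopf algebra is monomial [LL, Theorem 4.6].
\end{rem}

\section{The remaining case}

We check that both conditions (a) of Theorem \ref{main} can fail at
once. Compare the Hopf algebras of dimension $8p$ in [NW].

\begin{sub}
Let $m\ge3$ be odd and $T=A(2m,2,1,-1)$. Write $g=ks^2$, where $k,s$
are powers of $g$ with $k^2=s^m=1$. Then $s$ is central and
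$\sigma=s+s^{-1}$ is invertible. Put $\xi=xs^{-1}$ and
$\eta=\sigma^{-1}\xi$, so that
$$k\xi=-\xi k,\qquad \xi^2=(s^{-1}-s)\sigma,\qquad
\Delta(\xi)=\xi\ot s^{-1}+ks\ot\xi .$$
The elements $\eta'=\eta\ot1$ and $\eta''=k\ot\eta$ anticommute. For
$J_\pm=1\pm\eta'\eta''$, expansion gives
\begin{equation}\label{ex}
\Delta(\eta)J_+=\eta'+\eta'',\qquad
J_+J_-=2\Delta(\sigma)(\sigma\ot\sigma)^{-1}.
\end{equation}
Let $\psi$ be the algebra automorphism $k\mapsto k$, $s\mapsto s^{-1}$,
$\xi\mapsto\sqrt{-1}\,\xi$. Form the crossed product $H=T\oplus Tw$
with $wa=\psi(a)w$ and $w^2=k\sigma/2$, and put
$$\Delta(w)=J_+(w\ot w),\qquad\eps(w)=1 .$$

We have $(\psi\ot\psi)J_+=J_-$ and
$J_+(\eta'+\eta'')=(\eta'+\eta'')J_-$. So the first identity in
\eqref{ex} gives $J_+(\psi\ot\psi)\Delta(a)=\Delta(\psi a)J_+$ for
$a=\eta$, and this is clear for $a=k,s$. The second identity gives
$\Delta(w)^2=\Delta(k\sigma/2)$. Thus $\Delta$ is an algebra map. By
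\eqref{ex} again, both $(\Delta\ot\id)(J_+)(J_+\ot1)$ and
$(\id\ot\Delta)(J_+)(1\ot J_+)$ equal
$$1+\eta k\ot\eta\ot1+\eta k\ot k\ot\eta+1\ot\eta k\ot\eta,$$
so $\Delta$ is coassociative. The map $a\ot b\mapsto\Delta(a)(1\ot b)$
is onto, as its image contains $T\ot H$ and
$\Delta(w)(T\ot H)=Tw\ot H$. So $H$ is a Hopf algebra of dimension
$8m$. The entries of the matrices
$$s^j\begin{pmatrix}w&\eta kw\\ \eta w&kw\end{pmatrix},
\qquad 0\le j<m,$$
are matrix bases of $m$ simple subcoalgebras with sum $Tw$. Thus $H$
has simple components, and its principal component $T$ has $\mu\ne0$.
By Theorem \ref{main}, neither $H$ nor $H^*$ has the Chevalley property.
\end{sub}

\begin{rem}
We leave open whether, in the remaining case, one of $H$ and $H^*$
always contains some $A(\alpha)$ as a Hopf subalgebra of index $2$.
\end{rem}

\begin{thebibliography}{CHYZ}

\bibitem[CHYZ]{CHYZ} X.-W. Chen, H.-L. Huang, Y. Ye, and P. Zhang,
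Monomial Hopf algebras, J. Algebra 275 (2004), 212--232.

\bibitem[D]{D} A. Davydov, Twisted derivations of Hopf algebras,
J. Pure Appl. Algebra 217 (2013), 567--582.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych, and V. Ostrik,
Tensor Categories, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych, and V. Ostrik, On fusion
categories, Ann. of Math. 162 (2005), 581--642.

\bibitem[EO]{EO} P. Etingof and V. Ostrik, Finite tensor categories,
Mosc. Math. J. 4 (2004), 627--654.

\bibitem[KR]{KR} L. Krop and D. E. Radford, Finite-dimensional Hopf
algebras of rank one in characteristic zero, J. Algebra 302 (2006),
214--230.

\bibitem[LR1]{LR1} R. G. Larson and D. E. Radford, Finite dimensional
cosemisimple Hopf algebras in characteristic $0$ are semisimple,
J. Algebra 117 (1988), 267--289.

\bibitem[LR2]{LR2} R. G. Larson and D. E. Radford, Semisimple
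cosemisimple Hopf algebras, Amer. J. Math. 110 (1988), 187--195.

\bibitem[LL]{LL} G. Liu and F. Li, Pointed Hopf algebras of finite
corepresentation type and their classifications, Proc. Amer. Math.
Soc. 135 (2007), 649--657.

\bibitem[M]{M} S. Montgomery, Indecomposable coalgebras, simple
comodules, and pointed Hopf algebras, Proc. Amer. Math. Soc. 123
(1995), 2343--2351.

\bibitem[NW]{NW} S.-H. Ng and X. Wang, On stable twist 2-groups of
quasi-Hopf algebras, arXiv:2610.40228.

\bibitem[NZ]{NZ} W. D. Nichols and M. B. Zoeller, A Hopf algebra
freeness theorem, Amer. J. Math. 111 (1989), 381--385.

\bibitem[PS]{PS} F. Panaite and M. D. Staic, Generalized (anti)
Yetter-Drinfeld modules as components of a braided T-category, Israel
J. Math. 158 (2007), 349--365; arXiv:math/0503413.

\bibitem[Rad]{Rad} D. E. Radford, The order of the antipode of a finite
dimensional Hopf algebra is finite, Amer. J. Math. 98 (1976), 333--355.

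\bibitem[Y]{Y} J. Yu, A quiver approach to quasi-quantum groups with
the Chevalley property, arXiv:2606.10946.

\bibitem[YLL]{YLL} J. Yu, K. Li, and G. Liu, Hopf algebras with the dual
Chevalley property of finite corepresentation type, arXiv:2308.09553.

\end{thebibliography}

\end{document}
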